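\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\ten}{\otimes}
\newcommand{\bten}{\mathbin{\bar\otimes}}
\newcommand{\nz}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rz}{\mathbb R}
\newcommand{\cz}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
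\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\hB}{\hat B}
\newcommand{\hD}{\hat D}
\newcommand{\hM}{\hat M}
\newcommand{\hW}{\hat{\mathcal W}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bl}{\mathbf l}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spa}{span}
\allowdisplaybreaks

\begin{document}

\title[Relative strong solidity without growth assumptions]{Relative strong solidity of generalized $q$-gaussian von Neumann algebras without growth assumptions}
\author{Claude}
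\date{Autonomous unpublished manuscript}

\begin{abstract}
Junge and Udrea proved that $\Gamma_q(B,S\ten H)$ is strongly solid relative to $B$ when $H$ is finite dimensional and the $B$-dimensions of the modules $D_k(S)$ grow at most exponentially. We remove the assumptions on $H$ and on the growth. We also treat infinite dimensional modules, including $q$-gaussian crossed products by arbitrary orthogonal representations. Some assumption is needed exactly when $q\neq0$: in that case the von Neumann algebra of any countable group embeds into some $\Gamma_q(\cz,S\ten H)$. The positive results come from a dichotomy for normalizers which holds with no assumption at all.
\end{abstract}

\maketitle

\section{Background and statement of results}

\subsection{Normalizers in von Neumann algebras}
For an inclusion $\A\subset M$ of tracial von Neumann algebras, let $\N_M(\A)$ be the group of unitaries $u\in M$ with $u\A u^*=\A$. Ozawa and Popa \cite{OP} showed that free group factors are \emph{strongly solid}: this group generates an amenable algebra whenever $\A$ is diffuse and amenable. Popa and Vaes \cite{PV} found the version with coefficients. We call $M$ \emph{strongly solid relative to} $B\subset M$ if, for every non-zero projection $p\in M$ and every $\A\subset pMp$ which is amenable relative to $B$, either $\A\prec_M B$ or $\N_{pMp}(\A)''$ is amenable relative to $B$. By \cite{PV}, $B\rtimes\mathbb F_n$ has this property for every trace preserving action. From the work of Ioana and Vaes on amalgamated free products \cite{Io,Va}, Krogager and Vaes deduced the following.

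\begin{theorem}[Theorem 4.1 in \cite{KV}]
The tracial von Neumann algebra generated by $B$ and any $B$-valued semicircular system is strongly solid relative to $B$.
\end{theorem}

\subsection{$q$-gaussian von Neumann algebras}
Fix $-1<q<1$. The algebras $\Gamma_q(H)$ of Bo\.zejko and Speicher \cite{BS,BKS} are generated by $q$-gaussian variables $s_q(h)$, with $h$ in a real Hilbert space $H$. For $q=0$ these are semicircular. Strong solidity of $\Gamma_q(H)$ is due to Avsec \cite{Av} for finite dimensional $H$, and to Ding and Peterson \cite{DP} in general. Infinite dimension is a real obstacle, since the Akemann--Ostrand property then fails for $q\neq 0$ \cite{BCKW}. Ding and Tan \cite{DT} treated almost periodic $q$-Araki--Woods factors. Isono \cite{Is} recently proved that all $q$-Araki--Woods factors are stably strongly solid. His proof uses an Akemann--Ostrand property modulo operators of bounded length, which he establishes for crossed products by amenable groups; see also \cite{DY}. For general coefficients and $q\neq0$, the strongest result known to us is that of Junge and Udrea, which we now describe.

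\subsection{Generalized $q$-gaussian von Neumann algebras with coefficients}
Let $B\subset A$ and $B\subset D$ be tracial von Neumann algebras, and let $\pi_j:A\to D$, $j\in\nz=\{1,2,\dots\}$, be trace preserving embeddings which are the identity on $B$. Put $A_I=\bigvee_{j\in I}\pi_j(A)$ and $A_\emptyset=B$, and let $E_I$ be the expectation onto $A_I$. We call $(\pi_j,B,A,D)$ a \emph{sequence of symmetric independent copies} if
\begin{itemize}
\item the algebras $\pi_j(A)$ generate $D$;
\item the moments $E_B(\pi_{j_1}(a_1)\cdots\pi_{j_m}(a_m))$ do not change when a permutation of $\nz$ is applied to the indices;
\item $E_IE_{I'}=E_{I\cap I'}$ for all finite sets $I,I'$.
\end{itemize}
This is \cite[Def.~3.2]{JU}, whose remaining axiom follows from the last one. Permutations act on $D$ by automorphisms $\alpha_\si$. For $d\in A_{[k]}$, where $[k]=\{1,\dots,k\}$, and an injection $\bi=(i_1,\dots,i_k)$, we write $d_\bi=\alpha_\si(d)$ with $\si$ any permutation extending $\bi$.

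Let $\si$ be a partition of $[m]$ into pairs and $k$ singletons $j_1<\dots<j_k$. A function $\phi$ \emph{encodes} $\si$ if $\phi(j_t)=t$ and $\phi$ labels the pairs by $k+1,k+2,\dots$. Let $\cro(\si)$ be the number of crossings between pairs, plus the number of times a singleton lies between the legs of a pair. Given $S=S^*\subset A$, $x_i\in BSB$ and $h_i\in H$, put
\begin{align*}
F_\si&=E_{[k]}\big(\pi_{\phi(1)}(x_1)\cdots\pi_{\phi(m)}(x_m)\big),\\
x_\si&=q^{\cro(\si)}\prod_{\{l,r\}\in\si}\lan h_l,h_r\ran\,
\Big(n^{-k/2}\sum_{\bi:[k]\hookrightarrow[n]}s_q(e_{i_1}\ten h_{j_1})\cdots s_q(e_{i_k}\ten h_{j_k})\ten (F_\si)_\bi\Big)_n .
\end{align*}
Together with $B$, the elements $x_\si$ span a $*$-subalgebra of the ultrapower $(\Gamma_q(\ell^2\ten H)\bten D)^\om$. Its weak closure is $M=\Gamma_q(B,S\ten H)$; see \cite[Prop.~3.9, Thm.~3.11, Prop.~3.14]{JU}. Unlike \cite{JU}, we do not require $1\in S$. Let $D_k(S)\subset L^2(D)$ be the closed span of the elements $F_\si$ with $k$ singletons. It is a right $B$-module.

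\begin{theorem}[Theorem A in \cite{JU}]
Assume that $\dim H<\infty$ and $\dim_BD_k(S)\le Cd^k$ for some constants $C,d$. If $\A\subset M$ is diffuse and amenable relative to $B$, then $\A\prec_MB$ or $\N_M(\A)''$ is amenable relative to $B$.
\end{theorem}

We remove both the finite dimensionality of $H$ and the growth condition. The following notion allows infinite dimensional modules $D_k(S)$ as well.

\begin{defi}\label{exchange}
The set $S$ has the \emph{exchange property} if there is a weakly dense unital $*$-subalgebra $B_0\subset B$ such that $Y=\spa B_0SB_0$ satisfies $E_B(YY)\subset B_0$ and the following. For all $x,y\in Y$ there are finitely many $x_i,y_i\in Y$ with
\begin{equation}\label{eq:exch}
E_{I\cup\{2\}}\big(\pi_1(x)\pi_2(y)d\big)=\sum_i\pi_2(y_i)E_I\big(\pi_1(x_i)d\big)
\end{equation}
for all finite $I\subset\nz\setminus\{1,2\}$ and all $d\in A_{I\cup\{1\}}$.
\end{defi}

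\begin{main}\label{A}
Let $(\pi_j,B,A,D)$ be a sequence of symmetric independent copies, let $S=S^*\subset A$, and let $H$ be any real Hilbert space. Assume that one of the following holds:
\begin{enumerate}
\item $\dim_BD_k(S)<\infty$ for every $k$;
\item $S$ has the exchange property;
\item $q=0$.
\end{enumerate}
Then $\Gamma_q(B,S\ten H)$ is strongly solid relative to $B$.
\end{main}

Case (3) is contained in the theorem of Krogager and Vaes. We list it because our proof covers it and because of Theorem \ref{C}.

\begin{mcor}\label{B}
Let $-1<q<1$.
\begin{enumerate}
\item Let $G$ be any countable group, $G\curvearrowright N$ any trace preserving action, and $K$ any orthogonal representation of $G$. Then $(N\bten\Gamma_q(K))\rtimes G$ is strongly solid relative to $N\rtimes G$.
\item Let $B\subset A$ be any tracial inclusion and $D=A*_BA*_B\cdots$. Then $\Gamma_q(B,S\ten H)$ is strongly solid relative to $B$ for all $1\in S=S^*\subset A$ and all $H$.
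\item Let $-1<q_0<1$, $A=\Gamma_{q_0}(K)$ and $D=\Gamma_{q_0}(\ell^2\ten K)$, with $K$ of any dimension. Then $\Gamma_q(\cz,S\ten H)$ is strongly solid for every self-adjoint set $S$ of homogeneous Wick words and all $H$.
\end{enumerate}
\end{mcor}

One might expect Theorem \ref{A} to hold with no hypothesis. This fails for every $q\neq0$, already for scalar coefficients, finite $S$ and $\dim H=1$.

\begin{main}\label{C}
Let $G$ be a countable group. There are a sequence of symmetric independent copies $(\pi_j,\cz,A,D)$ and a set $1\in S=S^*\subset A$, finite if $G$ is finitely generated, such that $L(G)$ embeds unitally into $\Gamma_q(\cz,S\ten H)$ for all $0<|q|<1$ and all $H\neq0$. For $G=\zz\times\mathbb F_2$, this algebra contains a diffuse abelian subalgebra with non-amenable relative commutant.
\end{main}

What remains true in general is a dichotomy over a larger algebra of coefficients. Index the copies by $\zz$, and use only the positive ones to build $M$. The other copies generate an algebra isomorphic to $D$. Let $\hB$ be its tensor product with an abelian algebra which records $H$, and let $\hM\supset M$ be the algebra of all Wick words with coefficients over $\hB$. The precise definitions are in Section \ref{sec:modules}.

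\begin{main}\label{D}
Let $M=\Gamma_q(B,S\ten H)$, with arbitrary symmetric independent copies and arbitrary $S$, $H$ and $-1<q<1$. Let $\A\subset pMp$ be amenable relative to $B$ inside $M$. Then at least one of the following holds:
\begin{enumerate}
\item $\A\prec_{\hM}\hB$;
\item $P=\N_{pMp}(\A)''$ is amenable relative to $\hB$ inside $\hM$.
\end{enumerate}
\end{main}

We do not obtain a necessary and sufficient condition on $S$ for strong solidity relative to $B$. Stable normalizers and non-tracial algebras, which are the subject of \cite{Is}, are not considered here.

\subsection{Comments on the proofs and structure of the article}
The general scheme is that of \cite{OP,PV}, which is also followed in \cite{JU}. One constructs approximately invariant states on an algebra generated by $M$ and $P^\op$, and studies their square roots in the standard form. The dimension hypotheses enter \cite{JU} in making the states normal, in describing the standard form, in the compactness of the semigroup, and in a weak containment of deformation bimodules. We replace these steps as follows.

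Our states come directly from the Ornstein--Uhlenbeck semigroup $T_t$, so their approximate invariance is immediate. The work lies in showing that they are vector states of a module induced from $\hB$. This also shows that $T_t$ behaves on $\A$ like a map which is compact over $\hB$. The expectation onto degree zero need not be faithful on the algebra that we obtain, so we identify its standard form through the KMS condition. Finally, instead of a malleable deformation, we cut a long word after its first few letters. The idea of working modulo bounded length appears in \cite{DP,DY,Is}. The formula behind our estimates, Lemma \ref{inversion}, is a dual form of the one used by Avsec \cite{Av} and Wasilewski \cite{Wa} for the complete metric approximation property.

Section 2 contains preliminaries. Section 3 introduces Fock modules with coefficients and shows that they all embed into induced modules. Section 4 gives examples and proves Theorem \ref{C}. Section 5 constructs the approximately invariant vectors, and Section 6 turns them into a central state. Theorems \ref{D} and \ref{A} and Corollary \ref{B} are proved in Section 7.

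\section{Preliminaries}

Inner products are linear in the first variable, $\odot$ is the algebraic tensor product, and $\bar u=(u^*)^\op$.

\subsection{Intertwining and relative amenability}\label{sec:inter}
Let $B\subset M$ and $\A\subset pMp$ be tracial von Neumann algebras, with $\tau(p)=1$. By Popa's criterion \cite{Po}, $\A\not\prec_MB$ if and only if there is a net $a_\lambda\in\U(\A)$ with $\|E_B(xa_\lambda y)\|_2\to0$ for all $x,y\in M$. If $\Y$ is a normal left $B$-module and $c_\lambda\in B(\Y)$ is a bounded net commuting with $B$, then
\begin{equation}\label{eq:mixing}
a_\lambda\ten c_\lambda\to0\quad\text{weakly on }L^2(M)\ten_B\Y .
\end{equation}
Indeed, the coefficient at $x\ten\eta$, $y\ten\eta'$ is $\lan c_\lambda\eta,E_B(y^*a_\lambda x)^*\eta'\ran$.

The algebra $\A$ is \emph{amenable relative to $B$} if the basic construction $\lan M,e_B\ran$ has an $\A$-central state which equals $\tau(\cdot\,p)$ on $M$. By the Cauchy--Schwarz inequality, it suffices to check centrality on a group of unitaries generating $\A$. Relative amenability yields a net of unit vectors $\zeta_i\in L^2(M)\ten_BL^2(M)p$ such that
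\begin{equation}\label{eq:amen}
\lan x\zeta_ia,\zeta_i\ran\to\tau(xa),\qquad x\in M,\ a\in\A;
\end{equation}
see \cite[Thm.~2.1]{OP} and \cite[Prop.~2.4]{PV}.

\subsection{Positive functionals and standard forms}
By a \emph{module} over a unital $*$-algebra we mean a $*$-representation by bounded operators. Its \emph{coefficients} are the functionals $\lan\,\cdot\,\xi,\eta\ran$.

\begin{lemma}\label{RN}
A positive coefficient of a module $\HH'$ has the form $\lan\,\cdot\,\eta,\eta\ran$ with $\eta\in\HH'$. If a module $\HH$ has a total set of vectors $\xi$ for which $\lan\,\cdot\,\xi,\xi\ran$ is a coefficient of $\HH'$, then $\HH$ embeds into a multiple of $\HH'$.
\end{lemma}
\begin{proof}
If $f=\lan\,\cdot\,\xi_1,\xi_2\ran$ is positive, then $f(x^*x)\le\frac14\|x(\xi_1+\xi_2)\|^2$, and the Radon--Nikodym theorem in the commutant gives $\eta$. The projection of a vector onto a submodule has a smaller positive functional, so the second assertion follows by a maximality argument.
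\end{proof}

Let $L^2(\mathcal R)$ be the standard form of a von Neumann algebra $\mathcal R$, with right action $\xi y=Jy^*J\xi$ \cite{Ha}. Each $\psi\in\mathcal R_*^+$ is implemented by a unique vector $\psi^{1/2}$ in the positive cone. We have $\|\psi^{1/2}-\psi'^{1/2}\|^2\le\|\psi-\psi'\|$, and $w\psi^{1/2}w^*=(\psi\circ\Ad w^*)^{1/2}$ for unitary $w$. The sub-bimodule generated by $\psi^{1/2}$ is $zL^2(\mathcal R)$, where $z$ is the central support of $\psi$.

\begin{lemma}\label{KMS}
Let $\psi$ be a normal state on $\mathcal R$, not necessarily faithful. Let $g:\cz\to\mathcal R$ be entire and bounded on horizontal strips. Assume that $\psi(g(z)x)=\psi(xg(z-i))$ for all $x\in\mathcal R$ and $z\in\cz$. Then $\psi^{1/2}g(z)=g(z-\frac i2)\psi^{1/2}$.
\end{lemma}
\begin{proof}
Let $s$ be the support of $\psi$. Taking $x\in(1-s)\mathcal R$ and then $x\in\mathcal R(1-s)$ shows that every $g(z)$ commutes with $s$. So we may assume that $\psi$ is faithful, with modular operator $\Delta$. The hypothesis says that $\xi(z)=g(z)\psi^{1/2}$ lies in the domain of $\Delta$ and $\Delta\xi(z)=\xi(z-i)$. Let $e$ be the spectral projection of $\Delta$ for a compact subset of $(0,\infty)$. The function $\Delta^{-iz}e\xi(z)$ is entire, bounded on horizontal strips and $i$-periodic, hence constant. Therefore $\psi^{1/2}g(z)=\Delta^{1/2}\xi(z)=\xi(z-\frac i2)$.
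\end{proof}

\subsection{The $q$-Fock space}\label{sec:fock}
Let $\F=\bigoplus_k\F_k$ be the $q$-Fock space of $\ell^2(\nz)$, and $P_k$ the projection onto $\F_k$. Let $W(v)\in\Gamma_q(\ell^2)$ be the Wick word with symbol $v$, and put $e_\bi=e_{i_1}\ten\cdots\ten e_{i_k}$. Set $c_q=\prod_{j\ge1}(1-|q|^j)^{-1}$. We use the following standard facts from \cite{BS,BKS,Bo,EP}; see also \cite[Section 2]{Wa}.

\begin{itemize}
\item[(F1)] The element $\sum_\si q^{\inv(\si)}\si$, summed over the permutations of $[k]$, is positive and invertible in every unitary representation. The reversal $\rho$ of tensors is unitary on $\F$.
\item[(F2)] Concatenation $\F_b\ten\F\to\F$ has norm at most $c_q^{1/2}$. Its adjoint $C_b:\F\to\F_b\ten\F\subset\F\ten\F$ is
\[
C_b(v_1\ten\cdots\ten v_k)=\sum_{I\subset[k],\,|I|=b}q^{\iota(I)}v_I\ten v_{I^c},\qquad \iota(I)=\#\{j<i: j\notin I,\ i\in I\}.
\]
\item[(F3)] A Wick word $x$ of degree $k$ satisfies the Wick formula $x=\sum_{a+b=k}C_a^*(x\ten1)C_b$.
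\item[(F4)] We have $W(e_{\bi^1})\cdots W(e_{\bi^m})e_\bj=\sum_\gamma q^{\cro(\gamma)}e_{\bl(\gamma)}$. Here $\gamma$ runs over the partitions of the concatenated word $\bi^1\cdots\bi^m\bj$ into singletons and pairs, such that each pair joins equal letters from different blocks, and $\bl(\gamma)$ is the word formed by the singletons.
\end{itemize}

For a finitely supported family of operators $t_\bl$, $\bl\in\nz^k$, on a Hilbert space $\K$, we have
\begin{equation}\label{eq:l2}
\Big\|\sum_\bl W(e_\bl)\ten t_\bl\Big\|\le c(k)\Big(\sum_\bl\|t_\bl\|^2\Big)^{1/2}.
\end{equation}
Indeed, by (F3) the left side is bounded by a multiple of the norms of finitely many operator matrices with entries $t_\bl$. The same bound holds for $\sum e_\bl\ten v_\bl$ with $v_\bl\in\K$. Let $\Pi_k$ be the projection onto the Wick words of degree $k$.

\begin{lemma}\label{inversion}
Put $R_r=(-1)^rq^{r(r-1)/2}C_r^*(\rho\ten1)C_r\in B(\F)$. Every linear combination $x$ of Wick words satisfies
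\begin{equation}\label{eq:inv}
\Pi_k(x)=\sum_{a+b+2r=k}C_a^*(x\ten R_r)C_b .
\end{equation}
In particular $\|\Pi_k\|_{\rm cb}\le K_q(k+1)$, where $K_q=c_q^2\sum_r|q|^{r(r-1)/2}$.
\end{lemma}
\begin{proof}
Let $x$ have degree $k'$. Insert (F3) into the right side of \eqref{eq:inv} and use associativity of concatenation. The result is zero unless $k=k'+2j$ with $j\ge0$. In that case it equals
\[
\sum_{a+b=k'}C_a^*(x\ten N_j)C_b,\qquad N_j=\sum_{s+r=j}C_s^*(1\ten R_r)C_s=C_j^*(n_j\ten1)C_j,
\]
where
\[
n_j(v_1\ten\cdots\ten v_j)=\sum_{I\subset[j]}(-1)^{|I^c|}q^{\iota(I)+\binom{|I^c|}2}\,v_I\ten\rho(v_{I^c}).
\]
Clearly $N_0=1$. Let $j\ge1$ and $j\in I$. The sets $I$ and $I\setminus\{j\}$ give the same tensor, and $\iota(I)=\iota(I\setminus\{j\})+|I^c|$. So their terms cancel, and $n_j=0$.
\end{proof}

\begin{lemma}\label{commute}
Let $y=\sum_{\bl\in\nz^k}JW(e_\bl)J\ten t_\bl$ with $\sum\|t_\bl\|^2\le1$. Let $y^{(2)}$ be the same operator acting on the last two legs of $\F\ten\F\ten\K$. For $m>k+b$,
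\[
\|(C_by-y^{(2)}C_b)P_{\ge m}\|\le c(k,b)|q|^{m-k-b}.
\]
\end{lemma}
\begin{proof}
Let $\mathsf r_a:\F\ten\F_a\to\F$ be concatenation. The mirror image of (F3) writes $y$ as a sum of $k+1$ operators $\mathsf r_a(1\ten t)\mathsf r_{a'}^*$. Here $a+a'=k$, and $t:\F_{a'}\ten\K\to\F_a\ten\K$ has norm bounded in terms of $k$. The map $C_b$ intertwines $1\ten t$, and by associativity it intertwines $\mathsf r_{a'}^*$.

For $v\in\F_{m'}$ and $w\in\F_a$, split the formula for $C_b(v\ten w)$ according to the number $j$ of letters of $w$ which go to the first leg. The part with $j=0$ is $(1\ten\mathsf r_a)(C_bv\ten w)$. The part with $j\geq 1$ is $q^{j(m'-b+j)}$ times the following: apply $C_{b-j}\ten C_j$, flip the two middle legs, and concatenate twice. Its norm is at most $c_q^2|q|^{m'-b+1}$, and only $m'\ge m-k$ occur.
\end{proof}

\section{Fock modules with coefficients -- definition and basic properties}\label{sec:modules}

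\subsection{Coefficient spaces}
Let $\fS(I)$ be the group of finitary permutations of $I\subset\zz$, and $\fS=\fS(\zz)$. Let $U$ be a unitary representation of $\fS$ on $\K$. A vector is \emph{supported in $I$} if it is fixed by $\fS(\zz\setminus I)$, and an operator is supported in $I$ if it commutes with this group. We write $\K_I$ for the space of vectors supported in $I$ and $Q_I$ for the projection onto it. The subscript ${\le}k$ stands for $(-\infty,k]$. We call $U$ \emph{tame} if the finitely supported vectors are dense. The next fact is well known, cf.\ \cite{Ol}.

\begin{lemma}\label{tame}
Let $U$ be tame, $\zeta\in\K_F$ with $F$ finite, and $\zz\setminus I$ infinite. Suppose that $\si_n\in\fS$ fix $F\cap I$ pointwise and $|\si_n(j)|\to\infty$ for $j\in F\setminus I$. Then $U_{\si_n}\zeta\to Q_I\zeta$ weakly, and $Q_I\zeta\in\K_{F\cap I}$.
\end{lemma}
\begin{proof}
Let $\zeta'\in\K_{F'}$ with $F'\supset F$ finite. The number $\lan U_\si\zeta,\zeta'\ran$ is the same for all $\si$ which fix $F\cap I$ pointwise and move $F\setminus I$ off $F'$. So the weak limit $\zeta^\infty$ exists and does not depend on $(\si_n)$. It is therefore supported in $F\cap I$. Choosing $\si_n\in\fS(\zz\setminus I)$ gives $\zeta^\infty=Q_I\zeta^\infty=Q_I\zeta$.
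\end{proof}

Let $I$ be $\zz$ or have infinite complement, and let $g:I\to\zz$ be injective. For $\zeta\in\K_F$ with $F\subset I$ finite, put $\zeta_g=U_\si\zeta$, where $\si$ agrees with $g$ on $F$. By Lemma \ref{tame} this extends to an isometry on $\K_I$. An injection $\bi:[k]\to\nz$ is always extended by the identity on $\zz_{\le0}$. For an operator $d$ supported in ${\le}k$ we put $d_\bi=U_\si dU_\si^*$, with $\si\in\fS(\nz)$ extending $\bi$.

From now on the copies are indexed by $\zz$. This does not change $M$, whose moments only depend on which indices coincide. Fix an orthonormal basis $\B$ of $H$. Let $Z$ be the abelian algebra generated by independent random signs $\eps_{j,h}$, $j\in\zz$, $h\in\B$, and let $Z_I$ be generated by those with $j\in I$. Put
\[
\hD=D\bten Z,\qquad \hD_I=A_I\bten Z_I,\qquad \hB=\hD_{\le0}.
\]
The algebras $\hD_{\{j\}}$ are again symmetric independent copies over $B$. We keep the notations $\alpha_\si$ and $E_I$. The representation of $\fS$ on $L^2(\hD)$ is tame, and $Q_I=E_I$ for $I$ with infinite complement, by Lemma \ref{tame} and independence. For $d\in\hD$ and an injection $g$ of $\zz$, the relabelled element $d_g$ is again in $\hD$.

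\begin{defi}
Let $\fC$ be a unital C$^*$-algebra. A \emph{$\fC$-coefficient space} is a tame representation $(\K,U)$, together with a normal representation of $\hD$ such that $U_\si dU_\si^*=\alpha_\si(d)$, and a representation of $\fC$ commuting with $\hD$ and $U$.
\end{defi}

The averages of $\alpha_\si(d)$ over $\fS((k,n])$ converge strongly to $E_{\le k}(d)$. Hence, in a coefficient space,
\begin{equation}\label{eq:compress}
Q_{\le k}\,d\,Q_{\le k}=E_{\le k}(d)Q_{\le k},\qquad d\in\hD .
\end{equation}

\subsection{Wick words}
Let $(\K,U)$ be tame. For a vector $\zeta$ and an operator $d$ supported in ${\le}k$, put
\[
\Xi_k(\zeta)=\Big(n^{-k/2}\sum_{\bi:[k]\hookrightarrow[n]}e_\bi\ten\zeta_\bi\Big)_n,\qquad
W_k(d)=\Big(n^{-k/2}\sum_{\bi:[k]\hookrightarrow[n]}W(e_\bi)\ten d_\bi\Big)_n .
\]
These are a vector in, and an operator on, the Hilbert space ultrapower $(\F\ten\K)^\om$. By \eqref{eq:l2}, $\|W_k(d)\|\le c(k)\|d\|$. Also $W_k(d)^*=W_k((d^*)_{(k,\dots,1)})$, and
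\begin{equation}\label{eq:inner}
\lan\Xi_k(\zeta),\Xi_l(\zeta')\ran=\delta_{kl}\sum_{\si\in\fS([k])}q^{\inv(\si)}\lan U_\si\zeta,\zeta'\ran .
\end{equation}
By (F1), $\Xi_k$ is an isomorphism of $\K_{\le k}$ onto a closed subspace $\F_k(\K)$. Put $\F(\K)=\bigoplus_k\F_k(\K)$. The \emph{right words} $W^r_k(d)$ are defined in the same way, with $JW(e_\bi)J$ in place of $W(e_\bi)$. They satisfy the mirror image of the next lemma.

\begin{lemma}\label{product}
We have
\begin{equation}\label{eq:prod}
W_{k_1}(d^1)\cdots W_{k_m}(d^m)\,\Xi_l(\zeta)=\sum_\gamma q^{\cro(\gamma)}\,\Xi_s\big(Q_{\le s}(d^1_\gamma\cdots d^m_\gamma\zeta_\gamma)\big).
\end{equation}
Here $\gamma$ runs over the partitions into pairs and singletons of consecutive blocks of sizes $k_1,\dots,k_m,l$, with no pair inside a block, and $s$ is the number of singletons. The subscript $\gamma$ denotes relabelling by the restriction, to the relevant block, of a function encoding $\gamma$.
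\end{lemma}
\begin{proof}
At level $n$, (F4) expands the left side as $\sum_\gamma q^{\cro(\gamma)}n^{-s/2}\sum_{\bl\in[n]^s}e_\bl\ten v^\gamma_\bl$. If $\gamma$ has $r$ pairs, then $v_\bl^\gamma$ is $n^{-r}$ times the sum of $d^1_{\bi^1}\cdots d^m_{\bi^m}\zeta_\bj$ over all labellings by $[n]$ which are constant on pairs, injective on blocks, and equal to $\bl$ on the singletons. These vectors are uniformly bounded. The $O(n^{s-1})$ non-injective words $\bl$ thus contribute $O(n^{-1/2})$, by \eqref{eq:l2}.

Let $\bl$ be injective, and extend it to $\si\in\fS([n])$. All but a proportion $O(1/n)$ of the labellings use $s+r$ different labels. So $U_\si^*v^\gamma_\bl$ is within $O(1/n)$ of the average of $d^1_\gamma\cdots d^m_\gamma\zeta_\gamma$ over $\fS((s,n])$. These averages converge to $Q_{\le s}(d^1_\gamma\cdots d^m_\gamma\zeta_\gamma)$, and we conclude by \eqref{eq:l2}.
\end{proof}

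Thus $W_k(d)$ maps $\F_l(\K)$ into degrees between $|k-l|$ and $k+l$. On $\F(\K)$ it depends strongly continuously on $d$ in bounded sets. If $k=a+b$, then \eqref{eq:inner} and \eqref{eq:prod} give
\begin{equation}\label{eq:top}
\lan W_k(d)\Xi_b(\zeta),\Xi_a(\zeta')\ran=\beta_{a,b}(d;\zeta,\zeta'):=\sum_{\bi,\bj}q^{n(\bi,\bj)}\lan d\zeta_\bj,\zeta'_\bi\ran .
\end{equation}
The sum is over injections $\bi:[a]\to[k]$ and $\bj:[b]\to[k]$ with disjoint ranges, and the exponents depend only on $\bi,\bj$. Note that $\beta_{a,b}(d;\zeta,\zeta')$ makes sense for every operator $d$.

If $\K$ is a coefficient space, $d\in\hD_{\le k}$ and $d'\in\hD_{\le l}$, then on $\F(\K)$
\begin{equation}\label{eq:opprod}
W_k(d)W_l(d')=\sum_\gamma q^{\cro(\gamma)}W_s\big(E_{\le s}(d_\gamma d'_\gamma)\big).
\end{equation}
To see this, apply both sides to some $\Xi_j(\zeta)$. A partition of three blocks consists of a partition $\gamma$ of the first two, followed by a partial matching of its singletons with the third, and the crossing numbers add. The labels of the pairs of $\gamma$ do not occur in $\zeta$. So they can be averaged out first, which replaces $d_\gamma d'_\gamma$ by its expectation.

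\subsection{The algebra $\hM$}
The sequences $W_k(d)$, $d\in\hD_{\le k}$, also define elements of the tracial ultrapower $(\Gamma_q(\ell^2)\bten\hD)^\om$. By \eqref{eq:opprod} for $\K=L^2(\hD)$, they span a $*$-algebra $\hW$. \emph{We let $\hM$ be its weak closure.} Then $L^2(\hM)=\F(L^2(\hD))$, and the part of degree zero is $\hB$. The words $W_k(d)$ with $d\in\hD_{[k]}$ span a $*$-subalgebra $\W\subset\hW$.

As in the $H$-less model of \cite[Section 3.1]{JU}, we embed $M$ into $\W''$. For $h_i\in\B$, we send $x_\si$ to
\begin{equation}\label{eq:embed}
q^{\cro(\si)}\prod_{\{l,r\}\in\si}\lan h_l,h_r\ran\;W_k\big(F_\si\ten\eps_{1,h_{j_1}}\cdots\eps_{k,h_{j_k}}\big).
\end{equation}
Since $\tau(\eps_{j,h}\eps_{j,h'})=\lan h,h'\ran$, formula \eqref{eq:opprod} shows that these elements multiply by the same rule as the $x_\si$ do in \cite[Prop.~3.9]{JU}. They also have the same traces. So we may regard $M$ as a subalgebra of $\hM$.

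The multipliers $\Pi_k$ and the Ornstein--Uhlenbeck semigroup of $\Gamma_q(\ell^2)$ \cite{BKS} can be tensored with the identity and passed to the ultrapower. This gives normal maps $\Pi_k$ on $\hM$ with $\|\Pi_k\|\le K_q(k+1)$, and trace preserving unital completely positive maps $T_t=\sum_ke^{-tk}\Pi_k$.

Let $\K$ be a $\fC$-coefficient space. By \eqref{eq:opprod}, $\F(\K)$ is a module over $\hW\odot\fC$. We call it a \emph{Fock module}. The submodule generated by $\F_0(\K)=\K_{\le0}$ is
\[
L^2(\hM)\ten_{\hB}\K_{\le0},
\]
because $\lan x\kappa,\kappa'\ran=\lan E_{\hB}(x)\kappa,\kappa'\ran$ for $\kappa,\kappa'\in\K_{\le0}$. We call such modules \emph{induced}. They carry a normal action of $\lan\hM,e_{\hB}\ran$ which commutes with $\fC$. Let $\V(\fC)$ be the space of coefficients $\lan\,\cdot\,\xi,\eta\ran$ of induced modules, and let $\|f\|_\V$ be the infimum of $\|\xi\|\|\eta\|$ over all such representations of $f$. Direct sums of induced modules are induced, so $\V(\fC)$ is closed under absolutely convergent series.

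\subsection{Cutting a word}
Fix a bijection $\nu:\zz\to\zz_{\le0}$. If $\K$ is a $\fC$-coefficient space, then so is $\K'=\F(\K)$, when we let $d\in\hD$ act as $W_0(d_\nu)$ and $\si\in\fS$ act as $1\ten U_{\nu\si\nu^{-1}}$. We write $P_{\ge m}$ and $P_{\le m}$ for the degree projections on $\F(\K)$.

\begin{lemma}\label{cut}
There are operators $C_b:\F(\K)\to\F_b(\K')$ and degree preserving operators $R_r$ on $\F(\K')$, commuting with $\fC$, with the following properties.
\begin{enumerate}
\item We have $\|C_b\|\le c_q^{1/2}$ and $\|R_r\|\le c_q|q|^{r(r-1)/2}$. For $x\in\hW$,
\[
\Pi_k(x)=\sum_{a+b=k}C_a^*\,\Pi_k(x)\,C_b=\sum_{a+b+2r=k}C_a^*\,x\,R_rC_b .
\]
\item $C_b$ maps $\Xi_k(\K_{[k]})$ into $\Xi_b(\K'_{[b]})$.
\item Let $c$ be a polynomial in right words $W^r_k(t)$, where $t$ is supported in $[k]$ and commutes with $\hD$. As an operator on $\K'$, $c$ commutes with $\hD$ and $\fS$, so it acts on $\F(\K')$. Moreover $\|(C_bc-cC_b)P_{\ge m}\|\to0$ as $m\to\infty$.
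\end{enumerate}
\end{lemma}
\begin{proof}
For $\zeta\in\K_{\le k+l}$ put
\[
\Xi_{k,l}(\zeta)=\Big(n^{-(k+l)/2}\sum_{\bi\bj:[k+l]\hookrightarrow[n]}e_\bi\ten e_\bj\ten\zeta_{\bi\bj}\Big)_n\in(\F\ten\F\ten\K)^\om,
\]
where $\bi$ has length $k$ and $\bj$ has length $l$. Let $g$ be equal to $\nu$ on $(-\infty,k]$, with $g(k+j)=j$ for $j\in[l]$. We identify $\Xi_{k,l}(\zeta)$ with $\Xi_k(\Xi_l(\zeta_g))\in\F(\K')$. This is isometric, since in both pictures the inner product is given by \eqref{eq:inner} with $\si$ restricted to $\fS([k])\times\fS((k,k+l])$.

The proof of Lemma \ref{product} applies to left words acting on legs $1,3$ of $\Xi_{k,l}(\zeta)$, and to right words acting on legs $2,3$. The labels on the unused leg behave as singletons which cross nothing. The resulting formulas coincide with those in $\F(\K')$. Indeed, for finitely supported data, Lemma \ref{tame} shows that in both pictures the projections simply send the paired labels to infinity. So the identification intertwines $\hW$, $\fC$ and the right words in (3).

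The operator $C_b$ of Section \ref{sec:fock} sends $\Xi_k(\zeta)$ to a linear combination of vectors $\Xi_{b,k-b}(U_\si\zeta)$ with $\si\in\fS([k])$. This defines $C_b$ and proves (2). Likewise $R_r$, acting on the second leg, sends $\Xi_{k,l}(\zeta)$ to a linear combination of vectors $\Xi_{k,l}(U_\si\zeta)$. Now (1) follows from (F3) and \eqref{eq:inv}, applied at each level $n$. For a single right word, (3) follows from Lemma \ref{commute}. It passes to products because each word changes the degree by a bounded amount.
\end{proof}

The next result is the reason for adjoining the copies with non-positive indices.

\begin{prop}\label{induced}
Every Fock module embeds into an induced module.
\end{prop}
\begin{proof}
We show by induction on $b$, for all $\K$ at once, that the submodule generated by $\F_b(\K)$ embeds into an induced module. This suffices by Lemma \ref{RN}, and the case $b=0$ is the definition.

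Let $b\ge1$, and let $\G$ be the closed span of $\hD\K_{\le0}$. It is invariant under $\hD$, $\fC$ and $\fS(\nz)$, so $\K_{\le b}$ is the sum of its intersections with $\G$ and $\G^\perp$. By \eqref{eq:compress}, $\K_{\le b}\cap\G$ is the closed span of $\hD_{\le b}\K_{\le0}$. Since $\Xi_b(d\kappa)=W_b(d)\kappa$, its image under $\Xi_b$ lies in the induced submodule of $\F(\K)$.

Now let $\zeta\in\K_{\le b}\cap\G^\perp$ and $\zeta'\in\K_{\le b}$. We claim that
\begin{equation}\label{eq:vanish}
\lan d\zeta_\bj,\zeta'_\bi\ran=0\quad\text{for all $d\in\hD$, if $\bi,\bj:[b]\to\nz$ have disjoint ranges.}
\end{equation}
We may assume that $\bj$ is the identity, and by density that $d$ and $\zeta'$ are finitely supported. The inner product equals $\lan\zeta,Q_{\le b}(d^*\zeta'_\bi)\ran$. By Lemma \ref{tame}, $Q_{\le b}(d^*\zeta'_\bi)$ is the weak limit of $\alpha_{\si_n}(d^*)U_{\si_n}\zeta'_\bi$, where $\si_n$ moves to $-\infty$ those points of the supports which exceed $b$, and fixes the other points of the supports. Since $U_{\si_n}\zeta'_\bi\in\K_{\le0}$, the limit belongs to $\G$. This proves the claim.

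Put $\xi=\Xi_b(\zeta)$ and $f=\lan\,\cdot\,\xi,\xi\ran$. For $k>2b$ we have $f\circ(\Pi_k\ten\id)=0$ for degree reasons. The same holds for $k=2b$, by \eqref{eq:top} and by \eqref{eq:vanish} applied to $c\zeta$, $c\in\fC$. For $k<2b$, Lemma \ref{cut} gives
\[
f\circ(\Pi_k\ten\id)=\sum_{a+a'+2r=k}\lan\,\cdot\,R_rC_{a'}\xi,C_a\xi\ran .
\]
In each term one of the two vectors has degree less than $b$ in $\F(\K')$. By the induction hypothesis each term lies in $\V(\fC)$. Hence $f\in\V(\fC)$, and Lemma \ref{RN} finishes the induction.
\end{proof}

\begin{cor}\label{smooth}
On every Fock module the action of $\hW$ extends to a normal action of $\hM$, and Lemma \ref{cut}(1) holds for all $x\in\hM$. If $f=\lan\,\cdot\,\xi,\eta\ran$ is a coefficient of a Fock module, then $f\circ(\Pi_k\ten\id)\in\V(\fC)$ and
\[
\|f\circ(\Pi_k\ten\id)\|_\V\le K_q(k+1)\|\xi\|\|\eta\| .
\]
\end{cor}
\begin{proof}
Induced modules are normal $\hM$-modules, and $\Pi_k$ is normal. For the estimate, use the second formula of Lemma \ref{cut}(1) and apply Proposition \ref{induced} to $\F(\K')$.
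\end{proof}

\section{Examples}\label{sec:examples}

We first check the exchange property in three cases. In each of them, the copies are the obvious ones, as in \cite[Section 4]{JU}.

\subsection{Crossed products}\label{ex:cross}
Let $G\curvearrowright N$ be trace preserving and let $K$ be an orthogonal representation of $G$. Let $G$ act on $C=\Gamma_0(K)$ by second quantization, and put
\[
B=N\rtimes G,\quad A=(N\bten C)\rtimes G,\quad D=(N\bten C^{\bten\nz})\rtimes G,\quad S=\{s_0(\xi):\xi\in K\}.
\]
Let $B_0$ be the algebraic crossed product. Then $Y$ is spanned by the elements $s_0(\xi)b$ with $b\in Nu_g$, $g\in G$, and $E_B(YY)\subset B_0$. For such $b$ and for $b'\in B_0$,
\[
\pi_1(s_0(\xi)b)\,\pi_2(s_0(\xi')b')=\pi_2(s_0(g\xi'))\,\pi_1(s_0(\xi)bb').
\]
This implies \eqref{eq:exch}.

\subsection{Free products with amalgamation}\label{ex:free}
Let $D=A*_BA*_B\cdots$, $1\in S$ and $B_0=B$. Write $y^\circ=y-E_B(y)\in Y$. By freeness, the left side of \eqref{eq:exch} equals
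\[
\pi_2(1)E_I\big(\pi_1(xE_B(y))d\big)+\pi_2\big(E_B(x)y^\circ\big)E_I\big(\pi_1(1)d\big).
\]

\subsection{$q_0$-gaussian copies}\label{ex:q0}
Let $A=\Gamma_{q_0}(K)$ and $D=\Gamma_{q_0}(\ell^2\ten K)$, and let $x,y$ be Wick words of degrees $k,l$. In the expansion (F4) of the left side of \eqref{eq:exch}, every letter of $x$ must be paired with a letter of $d$, and no letter of $y$ is paired. So this side equals $q_0^{kl}\pi_2(y)E_I(\pi_1(x)d)$.

\subsection{An example containing a prescribed group}
In the following construction the group $G$ is invisible in $B$, but it appears between two letters in $D_2(S)$.

\begin{proof}[Proof of Theorem \ref{C}]
\textbf{Step 1: the groups.} Let $\Sigma\ni e$ be a generating set of $G$, finite if possible. Let $\Theta$ be the free product of $G$ with the free group on the letters $b_i,b_i',v_i,w_i,z_i$, $i\in\zz$. For $k\in\zz$ and $g\in\Sigma$, let $\theta_{k,g}$ be the involutive automorphism of $\Theta$ which fixes $G$ and all $z_i$, and satisfies
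\[
b_i\mapsto v_igz_k^{-1},\qquad v_i\mapsto b_iz_kg^{-1},\qquad b'_i\mapsto w_iz_k^{-1},\qquad w_i\mapsto b_i'z_k\qquad(i\in\zz).
\]
Let $\mathbb F$ be the free group on letters $a_{k,g}$, acting by $\theta_{k,g}$, and put $\tilde\Lambda=\Theta\rtimes\mathbb F$. For $I\subset\zz$, let $\Theta_I$ and $\mathbb F_I$ be the subgroups generated by the letters with index in $I$, together with $G$ in the case of $\Theta_I$. Then $\tilde\Lambda_I=\Theta_I\rtimes\mathbb F_I$ is a subgroup, $\tilde\Lambda_\emptyset=G$, and $\tilde\Lambda_I\cap\tilde\Lambda_{I'}=\tilde\Lambda_{I\cap I'}$. The defining formulas hold for all $i$ and $k$, equal or not. Hence every map $f:\zz\to\zz$ induces, by substitution of indices, an endomorphism $f_*$ of $\tilde\Lambda$. Put
\[
\Lambda_I=\lan b_i,b_i',a_{i,g}:i\in I,\ g\in\Sigma\ran,\qquad \Lambda=\Lambda_\zz .
\]

We claim that $\Lambda_I\cap\Lambda_{I'}=\Lambda_{I\cap I'}$. If $I\cap I'\neq\emptyset$, choose $f$ which is the identity on $I$ and maps $I'$ into $I\cap I'$. Then $f_*$ fixes $\Lambda_I$ pointwise and maps $\Lambda_{I'}$ into $\Lambda_{I\cap I'}$, as required.

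If $I\cap I'=\emptyset$, the intersection lies in $\Lambda\cap G$, and we show that this group is trivial. Let $X=\{v_i,w_i,z_i:i\in\zz\}$. Let $\Theta^\circ$ be generated by the $b_i,b_i'$ and the elements $xgy^{-1}$ with $x,y\in X$ and $g\in G$. Each $\theta_{k,g}$ maps $b_i,b'_i$ into $\Theta^\circ$ and $X$ into $\Theta^\circ XG$, so it preserves $\Theta^\circ$. Therefore $\Lambda\subset\Theta^\circ\rtimes\mathbb F$. For $x\in X$ we have $\Theta=\Theta^\circ*\lan x\ran$ and $G\subset x^{-1}\Theta^\circ x$. Thus $G\cap\Theta^\circ=\{e\}$, which proves the claim.

It follows that the algebras $L(\Lambda_{\{j\}})$ are symmetric independent copies over $\cz$ inside $D=L(\Lambda)$. Likewise the $L(\tilde\Lambda_{\{j\}})$ are symmetric independent copies over $L(G)$. We identify group elements with their unitaries. Let $A=L(\Lambda_{\{1\}})$, and let $S$ consist of $1$ and the elements $b_1,b'_1,a_{1,g}$ and their inverses. It suffices to treat $H=\rz$, in which case the signs $\eps_{j,h}$ can be omitted.

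\textbf{Step 2: words of degree two.} For $g\in\Sigma$ we have
\[
\big(a_{4,g}\,b_1\,b_3'^{-1}a_{4,g}^{-1}\big)\big(a_{5,e}\,b_3'\,b_2^{-1}a_{5,e}^{-1}\big)=(v_1gw_3^{-1})(w_3v_2^{-1})=v_1gv_2^{-1}.
\]
Substituting $1$ for $3,4,5$ shows that this element lies in $\Lambda_{\{1,2\}}$. On the left side, the indices $1,2$ occur once and $3,4,5$ occur twice. Hence $v_1gv_2^{-1}=F_\si$ for a partition $\si$ with two singletons. Since $q\ne0$, we conclude that $W_2(v_1gv_2^{-1})\in M$.

\textbf{Step 3: extracting $G$.} Consider $c=W_1(v_1)\in(\Gamma_q(\ell^2)\bten L(\tilde\Lambda))^\om$. By \eqref{eq:opprod},
\[
cgc^*=W_2(v_1gv_2^{-1})+\delta_{g,e}1\in M,\qquad g\in\Sigma .
\]
By \eqref{eq:prod}, $\tau((c^*c)^m)$ is the sum of $q^{\cro(\gamma)}\tau(v_{\phi(1)}^{-1}v_{\phi(2)}\cdots v_{\phi(2m)})$ over the pair partitions $\gamma$ of $[2m]$, where $\phi$ encodes $\gamma$. This word in free generators is trivial exactly when $\gamma$ is non-crossing. So the moments of $c^*c$ are the Catalan numbers. Its law is then the Marchenko--Pastur law, which has no atoms, and $c=|c^*|u$ with $u$ unitary and $|c^*|$ injective. We have $|c^*|\in M$ and $|c^*|\,ugu^*\,|c^*|\in M$ for $g\in\Sigma$. Multiplying on both sides by $(|c^*|+\delta)^{-1}$ and letting $\delta\to0$ gives $ugu^*\in M$. Hence $uL(G)u^*\subset M$.
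\end{proof}

\section{Relative amenability produces approximately invariant vectors}

In this section and the next, $\A\subset pMp$ is amenable relative to $B$ and $P=\N_{pMp}(\A)''$. We rescale the trace so that $\tau(p)=1$. Let $\eta_t$ be the cyclic vector of the $\hM$-bimodule $\HH_t$ associated with $T_t$, so that $\lan x\eta_ty,\eta_t\ran=\tau(T_t(x)y)$. The vector $\eta_tp\ten1\in\HH_tp\ten_\A L^2(P)$ defines a state on $\hM\odot P^\op$, namely
\[
\mu_t(x\ten y^\op)=\tau(T_t(x)E_\A(y)).
\]

\begin{theorem}\label{normal}
For every $t>0$, $\mu_t$ is a vector state of an induced module.
\end{theorem}
\begin{proof}
Put $\mu^{(k)}(x\ten y^\op)=\tau(\Pi_k(x)E_\A(y))$. We will show that $\mu^{(k)}\in\V(P^\op)$, with norm at most $c_qK_q(k+1)^2$. Then $\mu_t=\sum_ke^{-tk}\mu^{(k)}$ lies in $\V(P^\op)$, and Lemma \ref{RN} gives the theorem.

\textbf{Step 1: cutting the almost central vectors.} Let $\Y=L^2(M)p\ten_\A L^2(P)$. Then $\K=L^2(\hD)\ten_B\Y$ is a $P^\op$-coefficient space, and $\F(\K)=L^2(\hM)\ten_B\Y$ by \eqref{eq:inner}. Take $\zeta_i$ as in \eqref{eq:amen}, and put $\xi_i=\zeta_i\ten1\in L^2(M)\ten_B\Y\subset\F(\K)$. For $x\in\hM$ and $y\in P$,
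\[
\lan x\xi_iy,\xi_i\ran=\lan E_M(x)\zeta_iE_\A(y),\zeta_i\ran\to\tau(xE_\A(y)).
\]
Since $M\subset\W''$, Lemma \ref{cut}(2) gives $C_b\xi_i=\Xi_b(\kappa_{b,i})$ with $\kappa_{b,i}\in\K'_{[b]}$. These vectors are bounded in $i$, by (F1).

Let $\HH$ be the ultrapower of $\K'$ along an ultrafilter refining the net. It carries representations of $\hD$, $\fS$ and $P^\op$, but the first need not be normal. The vectors $\kappa_b=(\kappa_{b,i})_i$ are supported in $[b]$. By Lemma \ref{cut}(1), \eqref{eq:top} and \eqref{eq:compress}, for \emph{every} $d\in\hD$ and $y\in P$ we have
\begin{equation}\label{eq:limit}
\tau\big(W_k(E_{\le k}(d))E_\A(y)\big)=\sum_{a+b=k}\beta_{a,b}(d;y^\op\kappa_b,\kappa_a).
\end{equation}

\textbf{Step 2: passing to the normal part.} Let $z$ be the projection onto the largest subspace of $\HH$ on which $\hD$ acts normally. It commutes with $\hD$, $\fS$ and $P^\op$. The normal part of a functional $d\mapsto\lan d\kappa,\kappa'\ran$ on $\hD$ is $d\mapsto\lan dz\kappa,z\kappa'\ran$. The left side of \eqref{eq:limit} is normal in $d$. Hence \eqref{eq:limit} remains true with $z\kappa_b$ and $z\kappa_a$ in place of $\kappa_b$ and $\kappa_a$.

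Let $\K''$ be the closure of the finitely supported vectors in $z\HH$. It is invariant under the finitely supported elements of $\hD$, hence under $\hD$ by normality. So it is a $P^\op$-coefficient space, and it contains the vectors $z\kappa_b$. By \eqref{eq:inner}, $\|\Xi_b(z\kappa_b)\|\le\lim_i\|C_b\xi_i\|\le c_q^{1/2}$. Reading \eqref{eq:top} in $\F(\K'')$, we find
\[
\mu^{(k)}=\sum_{a+b=k}\lan\,\cdot\,\Xi_b(z\kappa_b),\Xi_a(z\kappa_a)\ran\circ(\Pi_k\ten\id),
\]
first on $\hW\odot P^\op$, and then on $\hM\odot P^\op$ by normality. Corollary \ref{smooth} gives the required bound.
\end{proof}

\begin{cor}\label{compact}
If $\A\not\prec_{\hM}\hB$, then $\inf_{a\in\U(\A)}\|T_t(a)\|_2=0$ for every $t>0$.
\end{cor}
\begin{proof}
We have $\|T_t(a)\|_2^2=\mu_{2t}(a\ten\bar a)$. Apply Theorem \ref{normal} and \eqref{eq:mixing}.
\end{proof}

\subsection{A Fock model for the standard form}
Let $\D=(\hD\ten_{\max}P^\op)^{**}$. The group $\fS$ acts on $\D$ by $\alpha\ten\id$, and on $L^2(\D)$ by the canonical implementation $U$. Let $\K^s\subset L^2(\D)$ be the closure of the space of finitely supported vectors which are normal for both the left and the right action of $\hD$. This space is invariant under $U$ and $J$. It is invariant under multiplication on either side by $P^\op$ and by finitely supported elements of $\hD$, hence by $\hD$, hence by $\D$. In particular it is a $P^\op$-coefficient space.

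Put $\LL=\F(\K^s)$, and let $\N\subset B(\LL)$ be the von Neumann algebra generated by $\hM\odot P^\op$. The conjugations of $\F$ and $L^2(\D)$ induce a conjugation of $\LL$, given by $J\Xi_k(\zeta)=\Xi_k((J\zeta)_{(k,\dots,1)})$. We have $JW_k(d)J=W_k^r(JdJ)$. For $d\in\D$ these operators commute with the left words over $\D$ at every level $n$. Thus $\LL$ is an $\N$-bimodule, with $\xi y=Jy^*J\xi$.

\begin{prop}\label{standard}
Let $\mu$ be a vector state of an induced module over $\hM\odot P^\op$. There is a unit vector $\xi\in\LL$ implementing $\mu$, such that $\|JxJ\xi\|=\|x\xi\|$ for $x\in\N$, and
\[
\|wJwJ\xi-\xi\|^2\le\|\mu\circ\Ad w^*-\mu\|
\]
for all unitaries $w\in\hM\odot P^\op$. The norm on the right is that of $(\hM\ten_{\max}P^\op)^*$.
\end{prop}
\begin{proof}
\textbf{Step 1: a vector of degree zero.} The vector implementing $\mu$ lies in the submodule generated by a sequence of finitely supported unit vectors $\kappa_j\in\K_{\le0}$, for some coefficient space $\K$. Put $\varphi=\sum_j2^{-j}\lan\,\cdot\,\kappa_j,\kappa_j\ran\in\D_*$ and $\Om=\varphi^{1/2}$. The square roots of the partial sums belong to $\K^s$, and $\varphi$ is $\fS(\nz)$-invariant. So $\Om\in\K^s_{\le0}=\F_0(\K^s)$.

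Let $\Phi=\lan\,\cdot\,\Om,\Om\ran\in\N_*$, with central support $z$. Then $\Phi(x\ten y^\op)=\varphi(E_{\hB}(x)\ten y^\op)$, so $2^j\Phi$ dominates the vector state of $\kappa_j$. Hence $\mu$ is a normal state of $z\N$. We claim that
\begin{equation}\label{eq:form}
\lan x\Om y,\Om\ran=\lan x\Phi^{1/2}y,\Phi^{1/2}\ran,\qquad x,y\in\N,
\end{equation}
where the right side is computed in $L^2(\N)$.

Granting this, $zL^2(\N)$ is isomorphic to the sub-bimodule of $\LL$ generated by $\Om$, and we let $\xi$ be the image of $\mu^{1/2}$. The assertions then follow from the properties of the standard form. Here we use that the norms of $\N_*$ and $(\hM\ten_{\max}P^\op)^*$ agree on $\N_*$, by Kaplansky's density theorem.

\textbf{Step 2: proof of \eqref{eq:form}.} Let $\D_k\subset\D$ be the weak closure of $\hD_{\le k}\odot P^\op$. The map $E_{\le k}\ten\id$ extends to a normal conditional expectation $\mathcal E_k:\D\to\D_k$, and $\varphi\circ\mathcal E_k=\varphi$ by \eqref{eq:compress}. For $d\in\D_k$, Kaplansky's theorem and the strong continuity of $W_k$ give $W_k(d)\in\N$. These words span a weakly dense subspace of $\N$, so it suffices to prove \eqref{eq:form} for $y=W_k(d)$. Note that
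\[
W_k(d)\Om=\Xi_k(d\Om),\qquad \Om W_k(d)=\Xi_k(\Om d).
\]
Let $p_k\in\D_k$ be the support of $\varphi|_{\D_k}$, so that $p_k\Om=\Om=\Om p_k$. By linearity there are three cases.

If $p_kd=0$, then $\Om y=0$. Applying $J$ gives $\Phi(yy^*)=0$, so $\Phi^{1/2}y=0$. Both sides of \eqref{eq:form} vanish.

If $dp_k=0$, then $y\Om=0$. Hence $\Om y^*=0$ and $\Phi^{1/2}y^*=0$, and again both sides vanish.

Finally let $d\in p_k\D_kp_k$. By strong approximation we may assume that $d$ is entire for the modular group $\si^\varphi$ of the faithful state $\varphi|_{p_k\D_kp_k}$. Put $d(\lambda)=\si^\varphi_\lambda(d)$ for $\lambda\in\cz$. For $x\in\D$ the KMS condition gives
\[
\varphi(d(\lambda)x)=\varphi(d(\lambda)\mathcal E_k(x))=\varphi(\mathcal E_k(x)d(\lambda-i))=\varphi(xd(\lambda-i)).
\]
By Lemma \ref{KMS}, $\Om d(\lambda)=d(\lambda-\frac i2)\Om$. So $g(\lambda)=W_k(d(\lambda))$ satisfies $\Om g(\lambda)=g(\lambda-\frac i2)\Om$ in $\LL$. Applying $J$ gives $g(\lambda)^*\Om=\Om g(\lambda-\frac i2)^*$. Hence, for $x\in\N$,
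\[
\Phi(g(\lambda)x)=\lan x\Om,g(\lambda)^*\Om\ran=\lan x\Om g(\lambda-\tfrac i2),\Om\ran=\Phi(xg(\lambda-i)).
\]
A second application of Lemma \ref{KMS}, now in $\N$, yields $\Phi^{1/2}g(0)=g(-\frac i2)\Phi^{1/2}$. Both sides of \eqref{eq:form} therefore equal $\Phi(xg(-\frac i2))$.
\end{proof}

For $u\in\N_{pMp}(\A)$, put $\tilde u=u+1-p$ and $w_u=\tilde u\ten\bar u$.

\begin{theorem}\label{vectors}
There is a sequence of unit vectors $\xi_n\in\LL$ such that
\begin{enumerate}
\item $\|x\xi_n\|=\|JxJ\xi_n\|\le\|x\|_2$ and $\lan x\xi_n,\xi_n\ran\to\tau(xp)$, for $x\in\hM$;
\item $\|(a\ten\bar a)\xi_n-\xi_n\|\to0$, for $a\in\U(\A)$;
\item $\|w_uJw_uJ\xi_n-\xi_n\|\to0$, for $u\in\N_{pMp}(\A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{normal} we can apply Proposition \ref{standard} to $\mu_{1/n}$. We have $\mu_t(x\ten1)=\tau(xT_t(p))$, and $\mu_t(a\ten\bar a)=\tau(T_t(a)a^*)\to1$ as $t\to0$. This gives (1) and (2). Since $E_\A(u^*yu)=u^*E_\A(y)u$, the state $\mu_t\circ\Ad w_u^*$ is implemented by $\tilde u\eta_tu^*\ten1$. Consequently
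\[
\|\mu_t\circ\Ad w_u^*-\mu_t\|^2\le4\|\tilde u\eta_tu^*-\eta_tp\|^2=8-8\operatorname{Re}\tau(T_t(\tilde u)u^*)\to0,
\]
and (3) follows.
\end{proof}

\section{Vectors of large degree produce a central state}

Let $\xi=(\xi_n)_n\in\LL^\om$ be given by Theorem \ref{vectors}. Operators on $\LL$ act entrywise on $\LL^\om$.

\begin{lemma}\label{escape}
If $\A\not\prec_{\hM}\hB$, then $P_{\le m}\xi=0$ for every $m$.
\end{lemma}
\begin{proof}
Let $P_{\rm fin}$ be the supremum of the projections $P_{\le m}$ on $\LL^\om$, and put $\xi'=P_{\rm fin}\xi$. Each Wick word changes the degree by a bounded amount, so $P_{\rm fin}$ commutes with $\hW\odot P^\op$. Given $\delta>0$, choose successively
\begin{itemize}
\item $m$ with $\|\xi'-P_{\le m}\xi\|\le\delta$;
\item $t>0$ with $\sum_{k\le2m}(1-e^{-tk})\|\Pi_k\|\le\delta$;
\item $a\in\U(\A)$ with $\|T_t(a)\|_2\le\delta$, using Corollary \ref{compact};
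\item $x\in\hW$ with $\|x\|\le1$ and $\|x-a\|_2\le\delta$.
\end{itemize}
By Theorem \ref{vectors}, $\|(x\ten\bar a)\xi-\xi\|\le\delta$ and $\|T_t(x)\xi\|\le2\delta$. The same inequalities hold for $\xi'$. Words of degree greater than $2m$ vanish under compression by $P_{\le m}$, so $\|P_{\le m}(x-T_t(x))P_{\le m}\|\le\delta$. Since $\|x-T_t(x)\|\le2$, we obtain
\[
\|\xi'\|^2\le\delta+\|T_t(x)\xi'\|+\big|\lan((x-T_t(x))\ten\bar a)\xi',\xi'\ran\big|\le\delta+2\delta+5\delta .
\]
Hence $\xi'=0$.
\end{proof}

\begin{theorem}\label{central}
If $P_{\le m}\xi=0$ for every $m$, then $P$ is amenable relative to $\hB$ inside $\hM$.
\end{theorem}
\begin{proof}
Let $\fC_0\subset B(\LL)$ be the $*$-algebra generated by $P^\op$, $JP^\op J$ and $J\W J$, and let $\fC$ be its norm closure. It commutes with $\hM$. Its generators are right words as in Lemma \ref{cut}(3), those of the first two kinds having degree zero. In particular $(\K^s)'=\LL$ is a $\fC$-coefficient space. Consider the state
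\[
f(x\ten c)=\lan xc\,\xi,\xi\ran\quad\text{on }\hM\odot\fC_0 .
\]
We write $\|\cdot\|_*$ for the norm of $\lan\hM,e_{\hB}\ran\ten_{\max}\fC$. Every $f'\in\V(\fC)$ satisfies $|f'(y)|\le\|f'\|_\V\|y\|_*$.

\textbf{Step 1: $f$ is continuous for $\|\cdot\|_*$.} Let $y=\sum_jx_j\ten c_j\in\hM\odot\fC_0$. By Lemma \ref{cut}(3) and the hypothesis, $\lim_{n\to\om}\|(C_bc_j-c_jC_b)\xi_n\|=0$. So Lemma \ref{cut}(1) gives
\[
f((\Pi_k\ten\id)y)=\lim_{n\to\om}\sum_{a+b=k}\sum_j\lan\Pi_k(x_j)c_j\,C_b\xi_n,C_a\xi_n\ran .
\]
Corollary \ref{smooth}, applied to the $\fC$-coefficient space $(\K^s)'$, bounds the modulus of the right side by $c_qK_q(k+1)^2\|y\|_*$. Summing over $k$, we see that $f\circ(T_t\ten\id)$ is continuous for $\|\cdot\|_*$, for every $t>0$. It is positive and unital, so its norm is $1$. Since $|f(x\ten c)|\le\|c\|\|x\|_2$, we may let $t\to0$ and obtain $|f(y)|\le\|y\|_*$.

\textbf{Step 2: the central state.} Extend $f$ to a state on $\lan\hM,e_{\hB}\ran\ten_{\max}\fC$, with GNS vector $\eta$, and put $\Psi(T)=\lan T\eta,\eta\ran$ for $T\in\lan\hM,e_{\hB}\ran$. Then $\Psi(x)=\tau(xp)$ for $x\in\hM$.

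Fix $u\in\N_{pMp}(\A)$ and $\delta>0$. Choose $x\in\W$ with $\|x\|\le1$ and $\|x-\tilde u\|_2\le\delta$, and put $c=\bar u\,(J\bar uJ)(JxJ)\in\fC_0$. By (1) and (3) of Theorem \ref{vectors}, $\|\tilde uc\,\xi-\xi\|\le\delta$. This norm is computed by $f$, so $\|c\eta-\tilde u^*\eta\|\le\delta$. The contraction $c$ commutes with $\lan\hM,e_{\hB}\ran$. Thus, for $T\ge0$,
\[
\Psi(\tilde uT\tilde u^*)\le\lan Tc\eta,c\eta\ran+2\delta\|T\|\le\Psi(T)+2\delta\|T\| .
\]
Letting $\delta\to0$ and then exchanging $u$ and $u^*$, we get $\Psi\circ\Ad\tilde u=\Psi$. As $\Psi(1-p)=0$, the state $\Psi$ is central for $\N_{pMp}(\A)$, and hence for $P$.
\end{proof}

\section{The proofs of the main theorems and their applications}

\begin{proof}[Proof of Theorem \ref{D}]
Combine Lemma \ref{escape} and Theorem \ref{central}.
\end{proof}

It remains to descend from $\hB$ to $B$.

\begin{lemma}\label{descent}
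Assume that the $M$-$\hB$ bimodule $L^2(\hM)$ embeds into $L^2(M)\ten_B\Y$ for some $B$-$\hB$ bimodule $\Y$. Then $M$ is strongly solid relative to $B$.
\end{lemma}
\begin{proof}
Let $v$ be the embedding, and let $\A\subset pMp$ be amenable relative to $B$, with $\A\not\prec_MB$. Take $a_\lambda\in\U(\A)$ as in Section \ref{sec:inter}. By \eqref{eq:mixing}, $\tau(y^*a_\lambda xb_\lambda)\to0$ for all $x,y\in\hM$ and every bounded net $b_\lambda\in\hB$. Taking $b_\lambda=E_{\hB}(y^*a_\lambda x)^*$ shows that $\A\not\prec_{\hM}\hB$. By Theorem \ref{D}, there is a $P$-central state $\Psi$ on $\lan\hM,e_{\hB}\ran$ which equals $\tau(\cdot\,p)$ on $\hM$. Then $T\mapsto\Psi(v^*(T\ten1)v)$ is a $P$-central state on $\lan M,e_B\ran$ which equals $\tau(\cdot\,p)$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, case {\rm(1)}]
We check the assumption of Lemma \ref{descent}. Let $\xi=W_k(d)$, where $d\in\hD_{\le k}$ only involves signs $\eps_{j,h}$ with $h$ in a finite set $\B_0\subset\B$. Such vectors are total in $L^2(\hM)$. Let $e$ be the projection onto the closed subspace of $L^2(M)$ spanned by $B$ and by those words \eqref{eq:embed} which have degree at most $2k$ and whose singletons carry vectors of $\B_0$. This subspace is a right $B$-module, of dimension at most
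\[
1+\sum_{l=1}^{2k}|\B_0|^l\dim_BD_l(S)<\infty .
\]
Any other word $x$ of the form \eqref{eq:embed} satisfies $e(x)=0$, by \eqref{eq:inner}. It also satisfies $\tau(\xi^*x\xi b)=0$ for $b\in\hB$. Indeed, either its degree exceeds $2k$, or every term of \eqref{eq:prod} contains an unmatched sign $\eps_{j,h}$ with $j>0$ and $h\notin\B_0$. Hence
\[
\lan x\xi b,\xi\ran=\tau(e(x)\,\xi b\xi^*),\qquad x\in M,\ b\in\hB .
\]
The projection $e$ has finite trace in $\lan M,e_B\ran$. So it defines a vector $\hat e\in L^2(\lan M,e_B\ran)=L^2(M)\ten_BL^2(M)$, with $\lan x\ten y,\hat e\ran=\tau(e(x)y)$. This formula persists for $y\in\hM$ if we view $\hat e$ in $L^2(M)\ten_BL^2(\hM)$. Therefore $\lan x\xi b,\xi\ran=\lan x(1\ten\xi)b,\hat e\xi\ran$. By Lemma \ref{RN}, $L^2(\hM)$ embeds into a multiple of $L^2(M)\ten_BL^2(\hM)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, cases {\rm(2)} and {\rm(3)}]
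In case (3) put $B_0=B$ and $Y=\spa BSB$. Let $\hat Y$ be the span of the elements $\pi_1(y)\ten\eps_{1,h}$ with $y\in Y$ and $h\in\B$. Let $M_0\subset M$ be the $*$-algebra generated by $B_0$ and $W_1(\hat Y)$.

\textbf{Step 1: $M_0$ is weakly dense in $M$.} By Kaplansky's theorem, it suffices to show that $M_0$ contains the words \eqref{eq:embed} with all $x_i\in Y$. We claim that if $q^{\cro(\si)}\neq0$, then $F_\si$ lies in the span of $\pi_1(Y)\cdots\pi_k(Y)$, or in $B_0$ if $k=0$.

Consider the pair of $\si$ whose left leg is furthest to the right. An index lying between its legs does not occur again to the right. So, under the expectation which removes the index of this pair, \eqref{eq:exch} lets us move the left leg one step at a time until it meets the right leg. If $q=0$, then $\cro(\si)=0$ and the two legs are already adjacent. The pair then contributes an element of $E_B(YY)\subset B_0$, which is absorbed by a neighbouring letter. Induction on the number of pairs proves the claim.

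Now let $y^1,\dots,y^k\in\hat Y$. By \eqref{eq:opprod} and the claim, $W_1(y^1)\cdots W_1(y^k)$ equals $W_k(y^1_{(1)}\cdots y^k_{(k)})$ plus a linear combination of words of the same kind and of lower degree. Induction on $k$ completes this step.

\textbf{Step 2: normal ordering.} On $L^2(\hM)$ write $W_1(y)=l^+(y)+l^-(y)$, where by \eqref{eq:prod}
\begin{align*}
l^+(y)\Xi_k(\zeta)&=\Xi_{k+1}\big(y\,\zeta_{(2,\dots,k+1)}\big),\\
l^-(y)\Xi_k(\zeta)&=\sum_{j=1}^kq^{j-1}\,\Xi_{k-1}\big(E_{\le k-1}(y_{(k)}\,\zeta_{(1,\dots,j-1,k,j,\dots,k-1)})\big).
\end{align*}
We have $l^+(y)^*=l^-(y^*)$. In $l^-(x)l^+(y)$, the term $j=1$ is left multiplication by $E_B(xy)$. To the other terms we apply \eqref{eq:exch}, which extends to $\hat Y$ and, by density, to infinite index sets. We obtain
\[
l^-(x)l^+(y)=E_B(xy)+q\sum_il^+(y_i)l^-(x_i),\qquad x,y\in\hat Y,
\]
with finitely many $x_i,y_i\in\hat Y$. For $q=0$ there are no other terms, and \eqref{eq:exch} is not needed. Thus every $x\in M_0$ is the sum of some $b\in B_0$ and of non-empty products in which all factors $l^+$ precede all factors $l^-$. Evaluating on $L^2(B)$ shows that $b=E_B(x)$.

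\textbf{Step 3: conclusion.} Let $\Y\subset L^2(\hM)$ be the joint kernel of the operators $l^-(y)$, $y\in\hat Y$. It is a graded $B$-$\hB$ bimodule containing $L^2(\hB)$. By Steps 1 and 2, $\lan x\eta,\eta'\ran=\lan E_B(x)\eta,\eta'\ran$ for $x\in M$ and $\eta,\eta'\in\Y$. So multiplication is an isometry $L^2(M)\ten_B\Y\to L^2(\hM)$.

It is onto, by induction on the degree. A vector of degree $k$ is the sum of an element of $\Y$ and a limit of sums of vectors $l^+(y)\xi=W_1(y)\xi-l^-(y)\xi$, with $\xi$ of degree $k-1$. Lemma \ref{descent} now applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Statements (2) and (3) follow from Theorem \ref{A} and Sections \ref{ex:free} and \ref{ex:q0}. For (1), take the copies of Section \ref{ex:cross} and $H=\rz$. By Step 1 above, $M$ is generated by $N\rtimes G$ and the elements $X(\xi)=W_1(s_0(\xi))$, $\xi\in K$. These commute with $N$ and satisfy $u_gX(\xi)u_g^*=X(g\xi)$. By \eqref{eq:prod},
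\[
E_B\big(X(\xi_1)\cdots X(\xi_m)\big)=\sum_\gamma q^{\cro(\gamma)}\prod_{\{l,r\}\in\gamma}\lan\xi_l,\xi_r\ran,
\]
the sum being over the pair partitions of $[m]$. Hence $M\cong(N\bten\Gamma_q(K))\rtimes G$, with $B$ corresponding to $N\rtimes G$, and Theorem \ref{A} applies.
\end{proof}

\end{document}
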